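\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{titlepage}
\title{\bf On Free Solitons in the Staruszkiewicz Modification of the
Schr\"{o}dinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We study localized states of the Schr\"{o}dinger equation modified by
Staruszkiewicz's term $\gamma(\Delta S)^2/2$, where $S$ is the phase of the
wave function. We prove that in $d$ dimensions, with no external potential,
normalizable solitons of finite energy exist if and only if $(d-2)\gamma>0$.
A one-dimensional soliton is found in closed form. In the case originally
proposed, $d=3$ and $\gamma>0$, there is a soliton of every nonzero velocity
relative to the phase at infinity. It has no growing modes and it is
energetically stable, contrary to Puszkarz's conclusion that the modification
has no new stationary states of physical interest. These solitons violate the
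first Ehrenfest relation, and the energy of the slow ones varies as the power
$4/3$ of their momentum. We also show that conservation of energy and momentum
prevents every packet of finite energy and nonzero momentum from dispersing.
\end{abstract}
\end{titlepage}

\section{Introduction}

In 1983 Staruszkiewicz \cite{Sta} proposed to supplement the action of the
Schr\"{o}dinger equation with a term proportional to $\gamma(\Delta S)^2$,
where $S$ is the phase of the wave function $\Psi=R\exp(iS)$. The new term is
Galilean invariant, and in three dimensions its coupling constant is a pure
number in natural units. The value originally suggested for it is
positive.\footnote{We follow the account of \cite{Sta} given in
\cite{Pusz1,Pusz2}.} The modification leaves intact the stationary states of
the linear theory whose phase is constant in space, but it gives an ordinary
Gaussian packet infinite energy.

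The most detailed study known to us is that of Puszkarz \cite{Pusz1}. For
$\gamma<0$ he found a one-dimensional soliton of the Korteweg-de Vries type,
which has to be carried along by a specially designed time-dependent
potential. He also found a new stationary state, of infinite field-theoretical
energy, in a potential unbounded from below. He conjectured that such states
are unstable and concluded that the only normalizable stationary states of
physical interest are those of the linear equation. All the solutions in
\cite{Pusz1} obey the usual Ehrenfest relations. Free solitons are known in
other modifications, among them the logarithmic one \cite{Bial} and the
one-dimensional model with the term $R^2(\Delta S)^2$ \cite{Pusz3}. To our
knowledge none has been found in the Staruszkiewicz model.

Our aim is to decide when this model has free solitons. It turns out that the
conclusion of \cite{Pusz1} is correct for states of finite energy when $d=1$
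and $\gamma>0$, and that it fails in three dimensions. The reason is that
finiteness of the energy ties $\nabla S$ to a constant at infinity. A packet
that moves relative to this constant has to bend the phase around itself, and
the bent phase acts back on it as a potential well.

The closest earlier construction is that of Petersen and Solovej \cite{Pet},
who obtained travelling waves of the Maxwell-Schr\"{o}dinger system by
minimizing the energy in a moving frame. We adopt the same strategy. In their
problem the binding is due to an independent transverse field, whereas here it
is due to a longitudinal one, the gradient of the particle's own phase. We
also use the scaling argument of Pohozaev \cite{Poh}, the concentration-compactness
method of Lions \cite{Lions}, and the stability argument of Cazenave and Lions
\cite{Caz}.

In the next section we fix the class of states and formulate the results.
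Section 3 derives the identities that every soliton must satisfy, and these
give the nonexistence statements. The solitons are constructed in Section 4.
Section 5 deals with their stability, their energy and the spreading of
general packets. The last section summarizes what has been shown and what
remains open.

\section{Main Features of the Problem}

We put $\hbar=m=1$, work in $\mathbb{R}^d$, and assume that $\gamma\neq0$. The
equations of motion of the modification are
\begin{gather}
\partial_t R^2+\nabla\cdot(R^2\nabla S)-\gamma\Delta^2S=0,\label{e1}\\
\Delta R-2R\,\partial_tS-2VR-R|\nabla S|^2=0.\label{e2}
\end{gather}
A stationary state has $R=R(x)$ and $S=\sigma(x)-\mu t$. With $\rho=R^2$,
$w=\nabla\sigma$ and $\theta=\Delta\sigma$, it satisfies
\begin{gather}
\nabla\cdot(\rho w)=\gamma\Delta\theta,\label{s1}\\
-\Delta R+(|w|^2+2V)R=2\mu R.\label{s2}
\end{gather}
These equations are understood in the sense of distributions. We call the
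state {\em admissible} if $R$ and $\sigma$ are real, single-valued functions
and
\begin{equation}
\|R\|_2=1,\qquad \nabla R,\ Rw,\ \nabla w\in L^2,\label{adm}
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p$. The Fourier transform then gives
$\|\nabla w\|_2=\|\theta\|_2$. Thus (\ref{adm}) is the condition of finite
field-theoretical energy together with a boundary condition on the
phase.\footnote{The energy controls only $\Delta\sigma$. It would allow one to
add to $\sigma$ a harmonic function such as $x_1x_2$, whose unbounded gradient
acts in (\ref{s2}) as an external trap. The condition $\nabla w\in L^2$
excludes such backgrounds.} A {\em soliton} is an admissible stationary state
with $V=0$, or a Galilean boost of one. Unless stated otherwise, $V=0$ below.

Let $d\geq3$ and $q=2d/(d-2)$. A function with a square-integrable gradient
differs by a unique constant from an element of $L^q$ \cite[Sec.~4.5]{Hor}.
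Hence
\begin{equation}
w=v-u,
\end{equation}
where $u$ is a constant vector and $v$ belongs to the Hilbert space
${\cal G}$ of curl-free fields in $L^q$ with the norm
$\|\nabla v\|_2=\|\nabla\cdot v\|_2$. This space is continuously embedded in
$L^q$. Gradients of functions from $C_c^\infty$ are dense in it, because their
divergences are dense in $L^2$. The boost
$S(x,t)\to S(x-ut,t)+u\cdot x-|u|^2t/2$ turns the stationary state into a wave
with amplitude $R(x-ut)$ and phase gradient $v(x-ut)$. Therefore $u$ is the
velocity of the soliton in the frame in which $\nabla S$ vanishes at infinity.
From now on velocities, energies and momenta refer to this frame.

Let $X$ be the set of pairs $(R,v)\in H^1\times{\cal G}$ with $\|R\|_2=1$ and
$Rv\in L^2$. For $d=3$ the last condition is automatic, since $R\in L^3$ and
$v\in L^6$. The field-theoretical energy and the momentum are
\begin{equation}
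E=K+T+G,\qquad P=\int\rho v,
\end{equation}
where
\begin{equation}
K=\frac12\int|\nabla R|^2,\qquad T=\frac12\int\rho|v|^2,\qquad
G=\frac\gamma2\int\theta^2,\qquad \theta=\nabla\cdot v .
\end{equation}
We use $K$ and $G$, with $\theta=\Delta\sigma$, for $d\leq2$ as well. By a
{\em conservative evolution} we mean any family of elements of $X$, labelled
by time, along which $E$ and $P$ are constant. These two quantities are the
Noether charges of time and space translations.

Our results are the following.
\begin{itemize}
\item[(A)] {\em Solitons exist if and only if $(d-2)\gamma>0$.}
\item[(B)] {\em For $d=3$ and $\gamma>0$, a soliton of velocity $u$ exists if
and only if $u\neq0$. For every such $u$ the functional $E-u\cdot P$ attains
its minimum on $X$. Each minimizer is a soliton of velocity $u$ whose
amplitude is smooth, has no zeros and decays exponentially.}
\item[(C)] {\em These minimizers have no exponentially growing modes of finite
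energy, and the set of them is stable under every conservative evolution.}
\item[(D)] {\em For $d=3$ and $\gamma>0$, no conservative evolution with
$P\neq0$ disperses: $\sup_x\rho$ is bounded below by a positive constant that
depends only on $\gamma$, $E$ and $|P|$.}
\end{itemize}
The minimizers in (B) will be called ground solitons. We do not prove that the
initial value problem for (\ref{e1})--(\ref{e2}) is solvable for general data.
The second half of (C) and statement (D) apply to any solution that stays in
$X$ and obeys the two conservation laws, for as long as it exists. Everything
else is independent of this question.

\section{Further Analysis of the Stationary States}

Let us begin with $d=1$ and $\gamma>0$, allowing for the moment an arbitrary
potential. Equation (\ref{s1}) integrates to $\gamma w''=\rho w+j$ with a
constant $j$. Since $w'\in L^2$ and $\rho w\in L^1$, averaging with a smooth
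weight over longer and longer intervals gives $j=0$. Consequently
\begin{equation}
(w^2)''=2(w')^2+\frac2\gamma\rho w^2\geq0 .\label{convex}
\end{equation}
But $w'\in L^2$ implies that $w^2=o(|x|)$, and a convex function of sublinear
growth is constant. Both terms on the right of (\ref{convex}) therefore
vanish, so $w=0$. Thus in this case every admissible stationary state is a
state of the linear equation. In particular, there is none for $V=0$.

For $d\geq2$ we first need some information on the regularity of solitons.
Kato's inequality \cite{Kato}, $\Delta|R|\geq({\rm sgn}\,R)\Delta R$, applies
because $|w|^2R$ is locally integrable. It gives $-\Delta|R|\leq2\mu|R|$. The
local bound for subsolutions \cite[Theorem 8.17]{GT} then yields
$\sup_{B(x,1)}|R|\leq C\|R\|_{L^2(B(x,2))}$. Hence $R$ is bounded and tends to
zero at infinity, and $\rho w\in L^1\cap L^2$. The Fourier transform of
(\ref{s1}) shows that
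\begin{equation}
\gamma\Delta w=\gamma\nabla\theta=\Pi(\rho w),\label{proj}
\end{equation}
where $\Pi=\nabla\Delta^{-1}\nabla\cdot$ is bounded on $L^p$ for $1<p<\infty$.

Suppose that $d\geq3$ and that $v\in L^p$ for some finite $p\geq q$. Then
$\rho w=\rho v-\rho u\in L^p$, and (\ref{proj}) gives $v\in W^{2,p}$. Starting
from $p=q$ and applying the Sobolev embedding finitely many times, we reach
some $p>d$. Thus $v$ is bounded and tends to zero at infinity.

If $d=2$, equation (\ref{proj}) gives $\nabla w\in H^1$. The difference
between $w(x)$ and its mean over $B(x,1)$ is then bounded uniformly in $x$. By
the Poincar\'{e} inequality, the means over a disc and over a disc of twice
the radius containing it differ by at most $C\|\nabla w\|_2$. A chain of
$O(\ln(2+|x|))$ such steps connects $B(x,1)$ with $B(0,1)$. For every $d\geq2$
we therefore have
\begin{equation}
|w(x)|\leq C\ln(2+|x|).\label{log}
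\end{equation}
Since $R$ and $w$ are locally bounded, interior elliptic regularity, applied
alternately to (\ref{s1}) and (\ref{s2}), shows that both are smooth.

We will now prove that every soliton in $d\geq2$ satisfies
\begin{equation}
2K=(d-2)G.\label{vir}
\end{equation}
Fix a smooth function $0\leq\chi_1\leq1$ that equals one for $|x|\leq1$ and
zero for $|x|\geq2$, and is such that $\sqrt{1-\chi_1^2}$ is also smooth. Put
$\chi=\chi_1(x/L)$, $A_L=\{L\leq|x|\leq2L\}$ and $D=x\cdot\nabla$. Multiply
(\ref{s2}) by $\chi(DR+dR/2)$ and integrate by parts. The terms containing
$\nabla\chi$ are bounded by a constant times the integral of
$|\nabla R|^2+\rho+\rho|w|^2$ over $A_L$, so
\begin{equation}
\int\chi\rho\,w\cdot Dw=\int\chi|\nabla R|^2+o(1)=2K+o(1)
\qquad(L\to\infty).\label{v1}
\end{equation}
Next let $\zeta=D\sigma-\sigma-c_L$, with the constant $c_L$ chosen so that
$\zeta$ has zero mean on $A_L$. Then $\nabla\zeta=Dw$ and
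$\Delta\zeta=D\theta+\theta$. Multiplying (\ref{s1}) by $\chi\zeta$ gives
\begin{equation}
-\int\chi\rho\,w\cdot Dw-\int\rho\zeta\,w\cdot\nabla\chi
=\gamma\int\chi\theta(D\theta+\theta)
+\gamma\int\theta\,(2\nabla\chi\cdot\nabla\zeta+\zeta\Delta\chi).\label{v2}
\end{equation}
The first term on the right tends to $\gamma(1-d/2)\int\theta^2=(2-d)G$. The
annulus is connected, so the Poincar\'{e} inequality gives
\[
\|\zeta\|_{L^2(A_L)}\leq CL\|\nabla\zeta\|_{L^2(A_L)}
\leq2CL^2\|\nabla w\|_{L^2(A_L)} .
\]
The second term on the right is therefore $O(\|\nabla w\|^2_{L^2(A_L)})$ and
tends to zero. By (\ref{log}), $|\zeta|\leq CL\ln L$ on $A_L$ for large $L$,
so the second term on the left is at most $C\ln L\int_{A_L}\rho|w|$. For
$L=2^n$ these integrals are summable over $n$. Hence this bound tends to zero
along a subsequence, and (\ref{v1}) and (\ref{v2}) yield (\ref{vir}).

As $K>0$, identity (\ref{vir}) requires $(d-2)\gamma>0$. Together with the
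one-dimensional argument, this proves the necessity in (A).

There is a second identity for $d\geq3$. Equation (\ref{s1}) says that
$\int(\rho w\cdot g+\gamma\theta\,\nabla\cdot g)=0$ whenever $g$ is the
gradient of a test function. Since $\rho w$ lies in the space dual to $L^q$,
this extends to all $g\in{\cal G}$. Taking $g=v$, we obtain
\begin{equation}
u\cdot P=2T+2G.\label{mom}
\end{equation}
If $\gamma>0$ and $u=0$, then $G=0$, which contradicts (\ref{vir}). This
proves the necessity in (B).

\section{Solutions}

For $d=1$ and $\gamma<0$ there is an elementary soliton,
\begin{equation}
R^2=\frac{k}{2\cosh^2kx},\qquad
S=\pm\sqrt2\,\ln\cosh kx-\frac{k^2t}{2},\qquad k=\frac1{4|\gamma|}.\label{one}
\end{equation}
Indeed, $w=\pm\sqrt2\,k\tanh kx$ obeys $w''=-2k^2w/\cosh^2kx$. Thus
$\gamma w''=\rho w$, which implies (\ref{s1}). Moreover,
$R''/R=k^2-2k^2/\cosh^2kx$ and $w^2=2k^2-2k^2/\cosh^2kx$, so (\ref{s2}) holds
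with $\mu=k^2/2$. Conditions (\ref{adm}) are clearly met. The density has the
same shape as that of the Korteweg-de Vries soliton of \cite{Pusz1}. However,
(\ref{one}) needs no potential and can be boosted to any
velocity.\footnote{A phase of the form $\ln\cosh$ is familiar from the
solitons of the complex Ginzburg-Landau equation \cite{Per}. We do not claim
that (\ref{one}) is stable.}

Let now $d\geq3$, $\gamma>0$ and $u\neq0$. We write
\begin{equation}
F=E-u\cdot P=Q_v(R)+G(v),\qquad
Q_v(f)=\frac12\int\left[|\nabla f|^2+(|v|^2-2u\cdot v)f^2\right],
\end{equation}
and denote the infimum of $F$ over $X$ by $I$. It is finite, because
\begin{equation}
F+\frac{|u|^2}2=K+\frac12\int\rho|v-u|^2+G\label{pos}
\end{equation}
is a sum of three nonnegative terms.

Let us first see when $I$ is negative. Take a normalized $f\in C_c^\infty$
supported in the unit ball, and let $g=\nabla(\chi_1\,e\cdot x)$ with
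$e=u/|u|$, so that $g=e$ on that ball. For $R=\ell^{-d/2}f(x/\ell)$ and
$v=\alpha|u|g(x/\ell)$ we find
\[
F=\frac a{\ell^2}+|u|^2\left[\frac{\alpha^2}2(1+b\gamma\ell^{d-2})-\alpha\right],
\qquad a=\tfrac12\|\nabla f\|_2^2,\quad b=\|\nabla\cdot g\|_2^2 .
\]
Minimization over $\alpha$ gives
\begin{equation}
I\leq\frac a{\ell^2}-\frac{|u|^2}{2(1+b\gamma\ell^{d-2})}.\label{trial}
\end{equation}
For $d=3$ the right-hand side is negative for large $\ell$, however small $u$
may be. For $d\geq4$ it is negative at $\ell=1$ once $|u|$ is large enough.

The main step is the following compactness property. {\em If $I<0$, then every
sequence $(R_n,v_n)$ in $X$ with $F(R_n,v_n)\to I$ has a subsequence that,
after suitable translations, converges in $H^1\times{\cal G}$ to a minimizer.}

Its proof rests on two lower bounds for $Q_v(f)$, valid for $f\in H^1$ with
$fv\in L^2$. The first is the definition of $I$ applied to $f/\|f\|_2$:
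\begin{equation}
Q_v(f)\geq\|f\|_2^2\,(I-G(v)).\label{b1}
\end{equation}
For the second, fix $p$ with $2<p<q$ and let $\delta>0$. The function
$|v|^2/2-u\cdot v$ is at least $-\delta|u|$ where $|v|\leq\delta$, and at
least $-|u|^2/2$ everywhere. The inequalities of H\"{o}lder and Chebyshev,
applied to the set where $|v|>\delta$, give
\begin{equation}
Q_v(f)\geq-\delta|u|\,\|f\|_2^2-\frac{|u|^2}2\|f\|_p^2
\left(\delta^{-1}\|v\|_{L^q({\rm supp}f)}\right)^{q(1-2/p)}.\label{b2}
\end{equation}

By (\ref{pos}), the sequences $R_n$, $v_n$ and $R_nv_n$ are bounded in $H^1$,
${\cal G}$ and $L^2$, respectively. Lions' lemma \cite[Part 2, Lemma
I.1]{Lions} states that a bounded sequence in $H^1$ with
$\sup_y\int_{B(y,1)}R_n^2\to0$ tends to zero in $L^p$. If this were the case
here, (\ref{b2}) with arbitrarily small $\delta$ would give $I\geq0$. After
translations and passage to a subsequence we may therefore assume that
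$R_n\rightharpoonup R\neq0$ in $H^1$ and $v_n\rightharpoonup v$ in ${\cal G}$.
We may also assume that both sequences converge locally in $L^2$ and almost
everywhere, and that $G(v_n)\to\bar G$. Then $\bar G\geq G(v)$, Fatou's lemma
gives $Rv\in L^2$, and $M=\|R\|_2^2$ lies in $(0,1]$.

With $\chi$ as before and $\eta=\sqrt{1-\chi^2}$, the identity
$|\nabla(\chi f)|^2+|\nabla(\eta f)|^2=|\nabla f|^2+
(|\nabla\chi|^2+|\nabla\eta|^2)f^2$ implies
\begin{equation}
Q_{v_n}(R_n)\geq Q_{v_n}(\chi R_n)+Q_{v_n}(\eta R_n)-CL^{-2}.\label{ims}
\end{equation}
As $n\to\infty$, the left-hand side tends to $I-\bar G$. The first term on the
right has lower limit at least $Q_v(\chi R)$. This follows from the weak lower
semicontinuity of the gradient term, Fatou's lemma for
$|v_n-u|^2\chi^2R_n^2$, and the convergence of $\|\chi R_n\|_2$. We estimate
the second term by (\ref{b1}), noting that
$\|\eta R_n\|_2^2\to1-\|\chi R\|_2^2$. Letting first $n$ and then $L$ go to
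infinity, and using (\ref{b1}) once more, we obtain
\begin{equation}
M(I-\bar G)\geq Q_v(R)\geq M(I-G(v)).
\end{equation}
Hence $\bar G=G(v)$ and $Q_v(R)=M(I-G(v))$. The first of these equalities
means that $v_n\to v$ strongly in ${\cal G}$, and so in $L^q$.

We now return to (\ref{ims}) and estimate the second term by (\ref{b2})
instead. The function $\eta R_n$ is supported in $|x|\geq L$, and the norm of
$v_n$ in $L^q(|x|\geq L)$ tends to zero when first $n$ and then $L$ go to
infinity. Taking these limits and then $\delta\to0$, we get
\begin{equation}
I-G(v)\geq Q_v(R)=M(I-G(v)).
\end{equation}
Since $I-G(v)<0$, this forces $M=1$. Thus $R_n\to R$ in $L^2$ and $F(R,v)=I$.
Each of the three terms in (\ref{pos}) is lower semicontinuous along the
sequence and their sum converges to its value at $(R,v)$, so each of them does
too. In particular $\nabla R_n\to\nabla R$ in $L^2$, which completes the proof
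of compactness.

Let $(R,v)$ be a minimizer, and put $w=v-u=\nabla\sigma$. Varying $v$ by the
gradient of a test function gives (\ref{s1}). Varying $R$ at fixed norm gives
(\ref{s2}) with
\begin{equation}
\mu=\frac{|u|^2}2+I-G .
\end{equation}
The minimizer is therefore a soliton of velocity $u$, and by Section 3 it is
smooth. The same is true of the minimizer $(|R|,v)$. The strong maximum
principle then shows that $|R|>0$ everywhere, and we may take $R>0$. Equation
(\ref{s2}) can be written as
\[
\Delta R=(\kappa^2+|v|^2-2u\cdot v)R,\qquad\kappa^2=2(G-I)>0 .
\]
Both $R$ and $v$ tend to zero at infinity. Comparison with $Ce^{-\kappa'|x|}$
outside a large ball gives $R\leq Ce^{-\kappa'|x|}$ for every $\kappa'<\kappa$,
with $C$ depending on $\kappa'$. This, together with (\ref{one}) and
(\ref{trial}), completes the proof of (A) and (B).

The same construction produces new states of bound systems. Let $d=3$, and let
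$V\leq0$ be a potential that does not vanish identically, is locally in
$L^{3/2}$ and tends to zero at infinity, for instance the Coulomb potential.
Then $\int VR^2$ is weakly continuous on $H^1$, and for every $\delta>0$ its
modulus is at most $\delta K+C_\delta$ on $X$. Add this term to $Q_v$ and call
the new infimum $I_V$. A ground soliton used as a trial state gives $I_V<I$. A
minimizing sequence now has a nonzero weak limit $R$ without any translation,
since otherwise $\int VR_n^2\to0$ and $I_V\geq I$. The rest of the proof is
unchanged, as $\int V\eta^2R_n^2\to0$ uniformly in $n$ when $L\to\infty$.
Hence for every $u\neq0$ there is an admissible stationary state in the
potential $V$ with $w=v-u$. It does not solve the linear equation. If it did,
$\theta\in L^2$ would be harmonic and $v$ would vanish. Equation (\ref{s1})
would then give $u\cdot\nabla\rho=0$, which is impossible for a normalized
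density. Thus the hydrogen atom acquires a three-parameter family of
stationary states unknown to the linear theory.

\section{Stability and Other Properties of the Solutions}

In this section $d=3$ and $\gamma>0$. Then $F$ is a continuous polynomial on
$H^1\times{\cal G}$.

Consider a ground soliton in the frame in which it is stationary. We perturb
$R$ by $re^{\lambda t}$ and $S$ by $se^{\lambda t}$, where $r$ and $s$ are
complex and of finite energy, that is, $r\in H^1$ and $\nabla s\in{\cal G}$.
The linearization of (\ref{e1})--(\ref{e2}) reads
\begin{gather}
2\lambda Rr+\nabla\cdot(2Rrw+\rho\nabla s)-\gamma\Delta^2s=0,\label{l1}\\
2\lambda Rs+(-\Delta+|w|^2-2\mu)r+2Rw\cdot\nabla s=0.\label{l2}
\end{gather}
We will show that ${\rm Re}\,\lambda\neq0$ implies $r=s=0$. Since the soliton
is a minimizer, the second variation of $F$ at fixed norm,
\[
B=\int\left[|\nabla r|^2+(|w|^2-2\mu)|r|^2
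+4R\,{\rm Re}(\bar r\,w\cdot\nabla s)+\rho|\nabla s|^2+\gamma|\Delta s|^2\right],
\]
is nonnegative whenever $\int Rr=0$. Our mode satisfies this constraint. To
see it, test (\ref{l1}) with $\chi$ and let $L\to\infty$, noting that
$\|\Delta\chi\|_2=O(L^{-1/2})$.

By Morrey's inequality, $|s(x)-s(0)|\leq C|x|^{1/2}\|\nabla s\|_6$. In view of
the decay of $R$, the constraint, and the density of test gradients in
${\cal G}$, equation (\ref{l1}) may be tested with $\bar s$. Testing also
(\ref{l2}) with $\bar r$ and combining the results, we find
\begin{equation}
B=4i\lambda\,{\rm Im}\int Rr\bar s .
\end{equation}
As $B$ is real and ${\rm Re}\,\lambda\neq0$, both sides vanish. A null vector
of a nonnegative form is orthogonal, with respect to that form, to its whole
domain. In particular, $(r,s)$ is orthogonal to every pair $(0,\varphi)$ with
$\varphi\in C_c^\infty$. This says that the last two terms of (\ref{l1})
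cancel, so $r=0$. Then $B=0$ gives $\nabla s=0$, and (\ref{l2}) gives $s=0$.

The second half of (C) has the following precise meaning. Let ${\cal M}$ be
the set of minimizers for a given $u$. {\em For every $\varepsilon>0$ there is
$\delta>0$ such that a conservative evolution that starts within the distance
$\delta$ of ${\cal M}$ in $H^1\times{\cal G}$ always remains within the
distance $\varepsilon$.} Suppose that this is false. Then there is a sequence
of evolutions whose initial distances from ${\cal M}$ tend to zero, and each
of which later reaches a state at a distance at least $\varepsilon$. The set
${\cal M}$ is bounded and $F$ is Lipschitz on bounded sets, so the initial
values of $F$ tend to $I$. Since $F$ is conserved, the later states form a
minimizing sequence. This contradicts the compactness property, because
${\cal M}$ is invariant under translations. Statement (C) is proved.

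Let us turn to the energy and momentum of the ground solitons. Identities
(\ref{vir}) and (\ref{mom}) give
\begin{equation}
G=2K,\qquad I=-K-T,\qquad E=3K+T,\qquad u\cdot P=4K+2T.\label{rel}
\end{equation}
A rotation of the soliton preserves $E$ and rotates $P$, but it cannot lower
$F$. Hence $P$ points along $u$. From (\ref{mom}) we also obtain
\begin{equation}
u\cdot(u-P)=\int\rho|w|^2+2G>0 .
\end{equation}
Since $d\langle x\rangle/dt=u$ and $\langle p\rangle=P$, the first Ehrenfest
relation fails for each of these solitons. They move faster than their
momentum would allow in the linear theory.

For slow solitons the discrepancy is arbitrarily large. Put
$\ell=\gamma/|u|^2$ and $\epsilon=|u|^2/\gamma^2$, and write
$R=\ell^{-3/2}f(x/\ell)$ and $v=|u|^3\gamma^{-2}g(x/\ell)$. Then
\begin{gather}
F=\frac{|u|^4}{\gamma^2}\left[J(f,g)+\frac\epsilon2\int f^2|g|^2\right],
\label{resc}\\
J(f,g)=\frac12\int\left[|\nabla f|^2-2f^2e\cdot g+(\nabla\cdot g)^2\right].
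\nonumber
\end{gather}
For normalized $f$ we have
$|\int f^2e\cdot g|\leq\|f\|_{12/5}^2\|g\|_6\leq
C\|\nabla f\|_2^{1/2}\|\nabla g\|_2$. The set where $J\leq0$ is therefore
bounded in $H^1\times{\cal G}$, and $\int f^2|g|^2$ is bounded on it by an
absolute constant. This set contains the rescaled ground solitons and all
pairs for which $J$ is close to its negative infimum, which we denote by
$-e_0$. It follows from (\ref{resc}) that
$I=-|u|^4\gamma^{-2}(e_0+O(\epsilon))$ and $T=|u|^4\gamma^{-2}O(\epsilon)$.
By (\ref{rel}),
\begin{equation}
E=\frac{3e_0|u|^4}{\gamma^2}(1+O(\epsilon)),\qquad
|P|=\frac{4e_0|u|^3}{\gamma^2}(1+O(\epsilon)).\label{slow}
\end{equation}
Thus $|P|/|u|\to0$ as $u\to0$, and
$E\simeq\frac34(\gamma^2/4e_0)^{1/3}|P|^{4/3}$. For comparison, the energy of
the slow Maxwell-Schr\"{o}dinger waves of \cite{Pet} has the usual form
$m|u|^2/2$.

The constant $e_0$ has a simple meaning. Minimization of $J$ over $g$ in
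Fourier space produces the multiplier $(e\cdot k)^2/|k|^4$. Its kernel is
$(e\cdot\nabla)^2|x|/8\pi=\sin^2\vartheta/8\pi|x|$, where $\vartheta$ is the
angle between $x$ and $e$. Hence
\begin{equation}
-e_0=\inf_{\|f\|_2=1}\left\{\frac12\int|\nabla f|^2-\frac1{16\pi}
\iint f^2(x)\,\frac{\sin^2\vartheta_{x-y}}{|x-y|}\,f^2(y)\,dx\,dy\right\}.
\label{pekar}
\end{equation}
This is the Choquard-Pekar problem \cite{Lieb}, which also describes
gravitational self-localization \cite{Dio}, with an anisotropic kernel.
Related kernels occur for polarons in crystals \cite{Ric}. A spherical
Gaussian trial function gives $e_0\geq1/864\pi^3$. The inequality
$\int f^2(x)|x-y|^{-1}dx\leq\|\nabla f\|_2$ gives $e_0\leq1/512\pi^2$.

Finally, we prove (D). Let $(R,v)\in X$ have $P\neq0$, and put $n=P/|P|$. The
Cauchy-Schwarz inequality gives $2T\geq|P|^2$, so $2G\leq2E-|P|^2$. The sharp
Sobolev inequality $3(\pi/2)^{4/3}\|f\|_6^2\leq\|\nabla f\|_2^2$
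\cite[Theorem 8.3]{LL}, applied to $f=n\cdot v$, then yields
\[
|P|^2\leq\|\rho\|_{6/5}^2\,\|n\cdot v\|_6^2
\leq\|\rho\|_{6/5}^2\,\frac{2E-|P|^2}{3(\pi/2)^{4/3}\gamma}.
\]
Since $\int\rho=1$, we conclude that
\begin{equation}
\sup_x\rho\ \geq\ \|\rho\|_{6/5}^6\ \geq\
\frac{27\pi^4}{16}\left(\frac{\gamma|P|^2}{2E-|P|^2}\right)^3.\label{nodisp}
\end{equation}
The right-hand side is constant along a conservative evolution. Moreover, $R$
stays bounded in $H^1$, so by Lions' lemma a fixed positive probability is at
all times contained in some unit ball. In the free linear theory, by contrast,
$\|\rho\|_{6/5}$ tends to zero for every state of finite energy.

\section{Conclusions}

We have shown that the Staruszkiewicz modification has free solitons exactly
when $(d-2)\gamma>0$. This includes the dimension and the sign for which it
was proposed. The three-dimensional solitons have a finite field-theoretical
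energy. Their quantum-mechanical energy $K+T$ is finite and real, because the
imaginary term of \cite{Pusz1} is the integral of $\Delta^2S$, which by
(\ref{s1}) is proportional to the divergence of the exponentially decaying
field $\rho w$. They therefore belong both to the original formulation of the
model and to the one called moderate in \cite{Pusz1}. They are excluded only
by the formulations that require the two energies to coincide or $\Delta^2S$
to vanish.

The modification thus departs from the linear theory much further than its
previously known solutions suggested. A free particle can bind itself, the
Ehrenfest relation can fail by an arbitrarily large factor, and packets of
nonzero momentum cannot disperse. Our results also confirm, in a precise form,
the expectation of \cite{Pusz1} that the model cannot be linearized. When
$(d-2)\gamma>0$, no transformation that preserves the density can map its
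solutions to those of the free Schr\"{o}dinger equation, for the latter has no
normalizable solution whose density is independent of time.

Some questions remain open. We have not shown that the ground soliton of a
given velocity is unique up to symmetries, and we have not considered states
with vortices. Above all, an existence theory for the initial value problem is
still lacking, the difficulty being that the equations degenerate where $R$
tends to zero. The nonlinear stability in (C) and the bound (\ref{nodisp})
will hold in any such theory that is set in $X$ and conserves energy and
momentum.

\end{document}
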